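\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step} #1: #2.}

\title[Local bounds with non-linear diffusion]{Local bounds for stochastic reaction diffusion equations with non-linear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish interior supremum bounds, independent of all initial and boundary values, for solutions of $\partial_tu-\Delta\pi(u)=-f(u)+\zeta$, where $\zeta$ is a distribution of regularity $\alpha-2>-2$. The diffusion may be degenerate or singular, and the damping may have any growth allowed by the Osgood and Keller--Osserman conditions. The case $\pi(u)=u$ with polynomial $f$ is a theorem of Moinat and Weber.

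The bound is optimal up to constants, both in the distance to the boundary and in the size of the noise. No ellipticity is needed, and we find the exact condition on the modulus of continuity of $\pi$ under which the bound holds.

For noise which is white in time we deduce matching upper and lower bounds on the tails of solutions, with no loss in the exponent.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_tu-\Delta\pi(u)=-f(u)+\zeta
\end{equation}
on subsets of $\R_t\times\R^d_x$. Here $\pi$ is non-decreasing, $f$ is a damping term and $\zeta$ is a distribution of parabolic regularity $\alpha-2$, with $\alpha\in(0,2)$. Besides the heat operator, the left hand side covers porous medium and fast diffusion, $\pi(u)=u|u|^{p-1}$, and the Stefan problem, where $\pi$ is constant on an interval. One should think of $\zeta$ as a realisation of a noise, although the main theorem involves no probability.

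\medskip

It has been known since Keller \cite{Ke} and Osserman \cite{Os} that strong damping can bound a solution inside its domain whatever the boundary values are. Moinat and Weber \cite[Theorem 3.1]{MW} showed that this effect survives a rough forcing. Let
\[
P_R=(R^2,1)\times(-1+R,1-R)^d,\qquad 0\le R<\tfrac12 .
\]
For $\pi(u)=u$ and $f(u)=u|u|^{m-1}+g(u)$, with $m>1$ and $g$ bounded, they proved that every continuous solution on $P_0$ satisfies
\begin{equation}\label{MWbound}
\|u\|_{P_R}\le C\max\Big\{R^{-\frac2{m-1}},\,[\zeta]_{\alpha-2,P_0}^{\frac2{2+(m-1)\alpha}},\,\|g\|^{\frac1m}\Big\}.
\end{equation}
For non-polynomial $f$ they obtained a weaker bound, which is linear in the noise. Estimates like \eqref{MWbound} were then proved for singular equations \cite{MW3,CMW}. Chevyrev and Gubinelli \cite{CG} derived them by a scaling argument for a large class of subcritical equations and systems. In all of these estimates the leading operator is linear and the damping is homogeneous.

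\medskip

Our main result, Theorem~\ref{main}, removes both restrictions. Suppose that $\pi$ has power-like growth, and that $\operatorname{sign}(u)f(u)\ge F(|u|)$ for $|u|\ge M\ge1$, with $F$ positive and non-decreasing. Then $\|u\|_{P_R}\le CM$ as soon as
\begin{equation}\label{three}
\begin{gathered}
C\int_M^\infty\frac{ds}{F(s)}\le R^2,\qquad
C\int_M^\infty\sqrt{\frac{\pi(s)}{F(s)}}\,\frac{ds}s\le R,\\
C[\zeta]_{\alpha-2,P_0}\le F(M)^{\frac\alpha2}\min\{M,\pi(M)\}^{1-\frac\alpha2}.
\end{gathered}
\end{equation}
There is no upper bound on $f$ and no ellipticity assumption on $\pi$. The only regularity required of $\pi$ is a scale-invariant modulus of continuity $\omega$ with
\begin{equation}\label{dini}
\int_0^{1/2}\frac{\omega(s)}{s\log(1/s)}\,ds<\infty .
\end{equation}
Each condition in \eqref{three} is optimal up to constants, and the theorem fails for every modulus that violates \eqref{dini}. For instance, it holds when $\omega(s)\asymp(\log\log\frac1s)^{-a}$ near $0$ if and only if $a>1$.

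\medskip

The proof also determines the stochastic integrability of $u$. Take $\pi(u)=u|u|^{p-1}$, $f(u)=u|u|^{m-1}$ with $m>\max\{1,p\}$, and space-time white noise in $d=1$. We show that
\[
-\log\mathbb P(\|u\|_{P_R}>M)\asymp M^{\frac{m+p+2}2}\qquad\text{as }M\to\infty,
\]
for arbitrary, possibly anticipating, boundary values. For $p=1$, the bound \eqref{MWbound} gives the upper estimate on the tail with every exponent strictly below $\frac{m+3}2$. We do not identify the multiplicative constant in these asymptotics.

\medskip

Earlier estimates for non-linear diffusion with noise are of a different kind. Otto and Weber \cite{OW} proved H\"older bounds for uniformly elliptic $\pi$ and white noise in $d=1$. Dareiotis and Gess \cite{DG} obtained supremum estimates for degenerate equations with spatially regular noise. For the porous medium equation with white noise, Dareiotis, Gerencs\'er and Gess \cite{DGG} proved coming down from infinity in time, in a negative Sobolev norm. Tempelmayr and Weber \cite{TW} obtained $L^1$-based bounds in a singular regime. We know of no earlier analogue of \eqref{MWbound} for non-linear $\pi$.

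\medskip

As in \cite{MW,CG}, the problem is reduced to a single step in which the supremum drops by a fixed factor. The idea of rescaling so that the noise is small during this step is taken from \cite{CG}. The difficulty lies in the step itself. For non-linear $\pi$ the noise cannot be removed by subtracting a solution of the linear equation. For $\alpha<1$ solutions need not have a gradient, so the energy inequalities of De Giorgi's method are not available either. We replace them by an estimate for $\partial_tA-\Delta B$ which uses only that $A$ and $B$ have the same sign. Its proof combines the duality method of \cite{ACP,PS} with the parabolic Aleksandrov maximum principle \cite{Kr,Tso}. Related $L^2$ estimates, with a forcing of the form $\partial_tw_1-\Delta w_2$, appear in \cite{OW}.

\medskip

Section~\ref{s:ode} explains the iteration for an ODE, and Section~\ref{s:main} states the main result. The single step is carried out in Section~\ref{s:max} and iterated in Section~\ref{s:proof}. Section~\ref{s:noise} treats random forcing and Section~\ref{s:opt} proves optimality. The appendix uses the bound to construct solutions on the whole space.

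\section{The ODE case}\label{s:ode}

Under a damping $F$, a solution of size $M$ changes by its own order of magnitude in time $\tau(M)=M/F(M)$. The noise is harmless if it moves the solution by less than $M$ during that time. For an ODE this observation is already a proof.

\begin{lem}
Let $x$ be a continuous solution of $x(t)=x(0)-\int_0^tf(x(s))\,ds+w(t)$ on $[0,1]$. Assume that $f$ is continuous and $f\ge F$ on $[M,\infty)$, with $M>0$ and $F$ positive and non-decreasing. Assume also that for some $a\in(0,1)$ the H\"older semi-norm of $w$ satisfies $4[w]_a\le F(M)^aM^{1-a}$. Then $x(t)\le4M$ for $t\ge8\int_M^\infty ds/F(s)$.
\end{lem}

\begin{proof}
Let $M_j=2^jM$ and $\tau_j=\tau(M_j)$. On an interval $J=[t-4\tau_j,t]$ the oscillation of $w$ is at most $4[w]_a\tau_j^a\le M_j$. Suppose that $x\le4M_j$ on $J$. If $x\le M_j$ somewhere on $J$, we integrate the equation from the last such time and get $x(t)\le2M_j$. Otherwise $x(t)\le4M_j-4\tau_jF(M_j)+M_j=M_j$. Thus the bound $2M_{j+1}$ improves to $2M_j$ after time $4\tau_j$. Starting from a large $j$, we obtain $x(t)\le2M_1$ for $t\ge4\sum_{j\ge1}\tau_j$. Finally, $\tau_j\le2\int_{M_{j-1}}^{M_j}ds/F(s)$.
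\end{proof}

For \eqref{eq} the height $M$ also determines a length, and each step of the descent will use up some space as well as some time.

\section{Setting and main result}\label{s:main}

For $z=(t,x)$ let $|z|=\max\{\sqrt{|t|},|x|\}$, and let $[\,\cdot\,]_\beta$ be the corresponding H\"older semi-norm. We write $Q_r=(-r^2,0)\times\{|x|<r\}$ and $a_\pm=\max\{\pm a,0\}$, and $\|\cdot\|_O$ is the essential supremum norm on $O$. Inequalities between measurable functions hold almost everywhere.

Fix a smooth $\Psi\ge0$ with integral $1$ and support in $-\overline{Q_1}$. For any kernel $\Phi$ put $\Phi_T(t,x)=T^{-d-2}\Phi(t/T^2,x/T)$. For a distribution $\zeta$ on $\R\times\R^d$ put $\zeta_T=\zeta*\Psi_T$ and, as in \cite{MW},
\[
[\zeta]_{\alpha-2,O}=\sup_{0<T\le1}T^{2-\alpha}\|\zeta_T\|_O .
\]

The reaction term $f=f(z,u)$ is a locally bounded Borel function. A \emph{solution} is a locally bounded measurable function $u$ which satisfies \eqref{eq} in the sense of distributions. We call $f$ \emph{monotone} if it depends only on $u$ and is continuous, odd, non-decreasing and positive on $(0,\infty)$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$.

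\begin{ass}\label{ass}
The function $\pi$ is continuous, odd and non-decreasing, and $\pi(1)>0$. There are constants $L>1$, $\Lambda\ge1$ and a modulus $\omega$ such that for $u\ge1$ and $0<s\le1$,
\[
\pi(Lu)\ge(1+\Lambda^{-1})\pi(u),\qquad \pi((1+s)u)\le(1+\Lambda\omega(s))\pi(u).
\]
\end{ass}

For $\pi(u)=u|u|^{p-1}$ with $p>0$, and for $\pi(u)=\operatorname{sign}(u)(|u|-\frac12)_+$, this holds with $\omega(s)=s$ and any $L>1$. The assumption also allows $\pi$ to have infinitely many flat pieces, or to be a singular function.

Let $F\colon[1,\infty)\to(0,\infty)$ be non-decreasing. The time and length scales at height $M$ are
\[
\tau(M)=\frac M{F(M)},\qquad \ell(M)=\sqrt{\frac{\pi(M)}{F(M)}},
\]
and we set
\begin{gather*}
\cT(M)=\int_M^\infty\tau(s)\frac{ds}s,\qquad \cX(M)=\int_M^\infty\ell(s)\frac{ds}s,\\
\cN(M)=F(M)^{\frac\alpha2}\min\{M,\pi(M)\}^{1-\frac\alpha2}.
\end{gather*}
For monotone $f$ we always take $F=f$.

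\begin{thm}\label{main}
Let $\alpha\in(0,2)$, and let $\pi$ satisfy Assumption~\ref{ass} with a modulus obeying \eqref{dini}. There is $C=C(d,\alpha,L,\Lambda,\omega)$ such that the following holds. Suppose that, for some $M\ge1$,
\begin{equation}\label{damp}
\operatorname{sign}(s)f(z,s)\ge F(|s|)\qquad\text{for }z\in P_0,\ |s|\ge M,
\end{equation}
and
\begin{equation}\label{noise}
C[\zeta]_{\alpha-2,P_0}\le\cN(M).
\end{equation}
Then every solution of \eqref{eq} on $P_0$ satisfies
\begin{equation}\label{concl}
|u|\le L^7M\quad\text{on}\quad\Big\{(t,x)\in P_0:\ t>C\cT(M),\ 1-\max_i|x_i|>C\cX(M)\Big\}.
\end{equation}
\end{thm}

The constant does not depend on $f$ or $F$. Evaluating $\cT$, $\cX$ and $\cN$ gives the following examples. The first, in which we take $F(s)=s^m/2$, reduces to \eqref{MWbound} for $p=1$. In the second we take $L^7=1+\delta$.

\begin{cor}\label{ex}
Let $u$ be a solution on $P_0$, let $N=[\zeta]_{\alpha-2,P_0}$ and $0<R<\frac12$.
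\begin{enumerate}
\item Let $\pi(u)=u|u|^{p-1}$ with $p>0$, and $f=u|u|^{m-1}+g(z,u)$ with $g$ bounded. Put $\underline p=\min\{1,p\}$ and $\overline p=\max\{1,p\}$. If $m>\overline p$, then
\[
\|u\|_{P_R}\le C\max\Big\{R^{-\frac2{m-\overline p}},\,N^{\frac2{2\underline p+(m-\underline p)\alpha}},\,\|g\|^{\frac1m}\Big\}.
\]
\item If $\pi(u)=u$ and $f(u)=\sinh u$, then for every $\delta>0$,
\[
\|u\|_{P_R}\le(1+\delta)\max\Big\{2\log\frac1R,\ \frac2\alpha\log N\Big\}+C_\delta .
\]
\item If $\pi(u)=u$ and $f(u)=u\log^a(2+|u|)$ with $a>2$, then
\[
\|u\|_{P_R}\le C\max\Big\{\exp\big(CR^{-\frac2{a-2}}\big),\ N\log^{-\frac{a\alpha}2}(2+N)\Big\}.
\]
\end{enumerate}
\end{cor}

Theorem~\ref{main} is an a priori estimate. The next statement, proved in Appendix~\ref{app}, supplies solutions to which it applies. No growth condition on $\zeta$ at infinity is needed.

\begin{cor}\label{exist}
Let $\pi$ be as in Theorem~\ref{main} and strictly increasing. Let $f$ be monotone with $\cT(1)+\cX(1)<\infty$. If $[\zeta]_{\alpha-2,O}<\infty$ for all bounded $O$, then \eqref{eq} has a solution on $\R\times\R^d$.
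\end{cor}

\section{Maximum principle}\label{s:max}

\subsection{Assumptions and statement}

From now on $\beta=\alpha/2$. We say that $\zeta$ is \emph{$\eps$-small} on $Q_K$ if $\zeta=\partial_tw_1-\Delta w_2$ there, for some $w_1,w_2\in C(\overline{Q_K})$ with $|w_1|,|w_2|\le\eps$ and
\begin{equation}\label{small}
|w_1(t,x)-w_1(s,x)|\le\eps|t-s|^{\frac\beta2},\qquad|w_2(t,x)-w_2(t,y)|\le\eps|x-y|^\beta .
\end{equation}
We ask for regularity of $w_1$ only in time and of $w_2$ only in space. This will allow us to rescale the two variables independently.

\begin{thm}\label{onestep}
Let $\pi$ satisfy Assumption~\ref{ass}, \eqref{dini} and $\pi(1)=1$. There are $K\ge16$ and $\eps>0$, depending only on $d,\beta,L,\Lambda,\omega$, with the following property. Let $u$ and $g$ be bounded measurable functions on $Q_K$ such that
\[
\partial_tu-\Delta\pi(u)=-g+\zeta,\qquad g\ge1\ \text{ on }\{u\ge1\},
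\]
where $\zeta$ is $\eps$-small on $Q_K$. If $u\le L^7$ on $Q_K$, then $u\le L^6$ on $Q_1$.
\end{thm}

The constants do not depend on the size of $g$ or of $u_-$. This is why Theorem~\ref{main} needs no upper bound on $f$. We will compare $u$ with a barrier that is driven by the same noise. The next lemma serves both to control the barrier and to justify the comparison.

\subsection{A duality estimate}

We use the following form of the maximum principle of Krylov \cite{Kr} and Tso \cite{Tso}, with time reversed. Let $\varphi\in C^2(\overline{Q_1})$ vanish on $\{t=0\}\cup\{|x|=1\}$, and let $-\partial_t\varphi-D\Delta\varphi\le\psi$ with $D>0$ and $\psi\ge0$. Then
\begin{equation}\label{abp}
\sup\varphi\le C(d)\Big(\int_{Q_1}\psi^{d+1}D^{-d}\Big)^{\frac1{d+1}}.
\end{equation}

\begin{lem}\label{dual}
Let $H\ge1$, $\mu,\nu\ge0$ and $0<\eps\le1$. Let $A,B,w_1,w_2,h$ be bounded measurable functions on $Q_2$ with $AB\ge0$, $|A|,|B|\le H$, $|w_1|,|w_2|\le\eps$ and $h\ge0$. Suppose that, in the sense of distributions,
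\begin{equation}\label{ineq}
\partial_t(A-w_1)-\Delta(B-w_2)+\mu^2(A+B)\le h+\nu A_-B_- .
\end{equation}
Then
\begin{equation}\label{dualest}
\int_{Q_{1/2}}A_+B_+\le C(d,H)\Big(\|h\|_{L^1(Q_1)}^{1+\frac1d}+(1+\nu)\sqrt\eps+e^{-\mu/4}\Big).
\end{equation}
If $A,B\le0$ on $Q_2\setminus Q_{1/2}$, the term $e^{-\mu/4}$ can be omitted.
\end{lem}

\begin{proof}
Let $X$ be the left hand side of \eqref{dualest}, and let $\lesssim$ hide constants depending on $d$ and $H$. Put
\[
D_0=\frac{|B|+\eps}{|A|+\eps},\qquad\psi_0=B_+\mathbf 1_{Q_{1/2}},\qquad c_0=\nu B_- .
\]
Since $AB\ge0$, we have $A\psi_0=A_+B_+\mathbf 1_{Q_{1/2}}$ and $-Ac_0=\nu A_-B_-$, as well as
\begin{equation}\label{coef}
\begin{gathered}
D_0+D_0^{-1}\lesssim\eps^{-1},\qquad
\frac{(D_0A-B)^2}{D_0}=\frac{\eps^2(A-B)^2}{(|A|+\eps)(|B|+\eps)}\le H\eps,\\
\frac{\psi_0^2}{D_0}\lesssim1,\qquad\frac{c_0^2}{D_0}\lesssim\nu^2,\qquad
\frac{\psi_0^{d+1}}{D_0^{d}}\lesssim A_+B_+\mathbf 1_{Q_{1/2}}+\eps .
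\end{gathered}
\end{equation}
Take a sequence of smooth triples $(D,\psi,c)$ on $\overline{Q_1}$ which converges almost everywhere to $(D_0,\psi_0,c_0)$. We require that $D$, $D^{-1}$ and $c\ge0$ are bounded along the sequence, that $0\le\psi\le H$, and that $\psi$ has compact support in $Q_{1/2}$. We write $o(1)$ for terms which vanish along the sequence. Let $\varphi$ solve
\begin{equation}\label{back}
-\partial_t\varphi-D\Delta\varphi+\big(\mu^2(1+D)+c\big)\varphi=\psi\quad\text{in }Q_1,
\end{equation}
with $\varphi=0$ on $\{t=0\}\cup\{|x|=1\}$. This function is smooth on $\overline{Q_1}$ and vanishes for $t$ near $0$. By the maximum principle, $\varphi\ge0$ and $\mu^2\varphi\le H$.

\step{1}{Pointwise bounds}
By \eqref{abp} and \eqref{coef},
\begin{equation}\label{supphi}
\|\varphi\|\lesssim(X+\eps)^{\frac1{d+1}}+o(1)\lesssim1 .
\end{equation}
On $\{t<-\frac14\}$ we have $\psi=0$, and $\|\varphi\|e^{\mu^2(t+1/4)}$ is a supersolution of \eqref{back} that dominates $\varphi$. For a unit vector $e$, the same is true on $\{x\cdot e>\frac12\}$ of
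\[
\|\varphi\|\,\frac{\sinh(\mu(1-x\cdot e))}{\sinh(\mu/2)},
\]
which is read as $2\|\varphi\|(1-x\cdot e)$ if $\mu=0$. This function vanishes at $x=e$. Hence, with $\partial_n$ the outer normal derivative on $\{|x|=1\}$,
\begin{equation}\label{decay}
0\le\varphi(-1,\cdot)\lesssim e^{-\mu/4},\qquad0\le-\partial_n\varphi\lesssim e^{-\mu/4}.
\end{equation}

\step{2}{Second derivatives}
Let $U=-\partial_t\varphi+\mu^2\varphi$ and $V=\Delta\varphi-\mu^2\varphi$, so that $U-DV=\psi-c\varphi$. With $E(t)=\int(|\nabla\varphi|^2+\mu^2\varphi^2)\,dx$, integration by parts gives
\[
\int_{Q_1}UV=-\tfrac12E(-1)-\mu^2\int_{-1}^0E(t)\,dt\le0 .
\]
Expanding $(U-DV)^2/D$ and using \eqref{coef} and \eqref{supphi}, we get
\begin{equation}\label{energy}
\int_{Q_1}\Big(\frac{U^2}D+DV^2\Big)\le\int_{Q_1}\frac{(\psi-c\varphi)^2}D\lesssim(1+\nu)^2+o(1).
\end{equation}

\step{3}{Testing}
We mollify \eqref{ineq}, multiply by $\varphi$ and integrate by parts over $Q_1$. The boundary terms on the right hand side are the integrals of the mollified $A-w_1$ against $\varphi(-1,\cdot)$ and of the mollified $B-w_2$ against $-\partial_n\varphi$. By \eqref{decay} they are at most $C(\vartheta+\eps)e^{-\mu/4}$. Here $\vartheta=1$ in general, and $\vartheta=0$ if $A,B\le0$ outside $Q_{1/2}$. Removing the mollification gives
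\begin{multline*}
\int_{Q_1}\Big(AU-BV-w_1U+w_2V+\mu^2(w_1+w_2)\varphi\Big)\\
\le\int_{Q_1}(h+\nu A_-B_-)\varphi+C(\vartheta+\eps)e^{-\mu/4}.
\end{multline*}
Now $AU-BV=A\psi-Ac\varphi+(DA-B)V$. The first term integrates to $X+o(1)$. The second cancels $\nu A_-B_-\varphi$ up to $o(1)$. By Cauchy--Schwarz, \eqref{coef} and \eqref{energy}, the integrals of $(DA-B)V$, $w_1U$ and $w_2V$ are $\lesssim(1+\nu)\sqrt\eps+o(1)$ in absolute value. Also $|\mu^2(w_1+w_2)\varphi|\le2H\eps$. Passing to the limit with \eqref{supphi}, we find
\[
X\lesssim(X+\eps)^{\frac1{d+1}}\|h\|_{L^1(Q_1)}+(1+\nu)\sqrt\eps+\vartheta e^{-\mu/4}.
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Bound on the barrier}

We next run a De Giorgi iteration on cylinders which shrink to a point at a doubly exponential rate. This rate is the origin of \eqref{dini}.

\begin{lem}\label{dg}
Assume \eqref{dini} and let $H\ge1$. There are $K_0\ge4$ and $\eps_0>0$, depending only on $d,\beta,\omega,H$, with the following property. Let $I$ be an interval of length at most $H$, and let $\bar\pi\colon I\to\R$ be non-decreasing with $|\bar\pi(a)-\bar\pi(b)|\le H\omega(|a-b|)$. Let $k,k'\in I$ satisfy $\bar\pi(k')-\bar\pi(k)\ge1/H$. Suppose that $v\colon\overline{Q_{K_0}}\to I$ is continuous and
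\begin{equation}\label{sub}
\partial_tv-\Delta\bar\pi(v)+\frac1H\big(v-k+\bar\pi(v)-\bar\pi(k)\big)\le\zeta,
\end{equation}
where $\zeta$ is $\eps_0$-small on $Q_{K_0}$. Then $v(0)\le k'$.
\end{lem}

\begin{proof}
Let $\gamma=4/\beta$ and define $\kappa\in(0,1)$ by $\kappa(6+(d+2)\gamma)=1/d$. For a small $y>0$, put
\[
y_n=y^{(1+\kappa)^n},\qquad r_n=(y_n/y)^\gamma,\qquad\delta_n=y_n^\kappa .
\]
The integral of $1/(s\log(1/s))$ over $(\delta_n,\delta_{n-1})$ equals $\log(1+\kappa)$. Therefore
\[
\sum_{n\ge0}\omega(\delta_n)\le\frac1{\log(1+\kappa)}\int_0^{\delta_{-1}}\frac{\omega(s)}{s\log(1/s)}\,ds,
\]
which tends to $0$ with $y$. For small $y$ we can thus find levels $k=k_{-1}<k_0<k_1<\dots\le k'$ such that $\bar\pi(k_n)-\bar\pi(k_{n-1})=H\omega(\delta_n)+\delta_n$. The continuity assumption forces $k_n-k_{n-1}\ge\delta_n$. Consequently
\begin{equation}\label{gap}
(v-k_{n-1})_+\big(\bar\pi(v)-\bar\pi(k_{n-1})\big)_+\ge\delta_n^2\qquad\text{on }\{v>k_n\}.
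\end{equation}
Let $Y_n=|\{v>k_n\}\cap Q_{r_n}|/|Q_{r_n}|$. We claim that $Y_n\le y_n$ for all $n\ge0$. This proves the lemma, because $v(0)>k'$ would give $Y_n=1$ for large $n$. We will fix $y$ first, then $K_0$, and then $\eps_0\le y^4$. Constants $C$ depend only on $d,\omega,H$.

Suppose that $Y_n\le y_n$. Inequality \eqref{sub} remains true with $k_n$ in place of $k$. We may replace $w_1$ by $w_1-w_1(0,x)$ and $w_2$ by $w_2-w_2(t,0)$ without changing $\zeta$. By \eqref{small}, the new functions are bounded on $Q_{r_n}$ by $\eps_0r_n^\beta\le y_n^4$. Dilate $Q_{r_n}$ parabolically to $Q_2$, and set
\[
A=v-k_n,\qquad B=\bar\pi(v)-\bar\pi(k_n),\qquad\mu=8\log(1/y_n).
\]
Since $\mu^2\ge r_n^2/(4H)$, inequality \eqref{ineq} holds with $\nu=0$ and $h=\mu^2(A+B)_+$, and $\|h\|_{L^1}\le C\mu^2y_n$. Lemma~\ref{dual} gives
\[
\int_{Q_{1/2}}A_+B_+\le C\big((\mu^2y_n)^{1+\frac1d}+y_n^2\big)\le C\mu^4y_n^{1+\frac1d}.
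\]
For small $y$ we have $r_{n+1}/r_n=y_n^{\kappa\gamma}\le\frac14$. Using \eqref{gap} and $\delta_{n+1}\ge y_n^{2\kappa}$, we obtain
\[
Y_{n+1}\le C\mu^4y_n^{1+\frac1d-4\kappa-(d+2)\kappa\gamma}=C\mu^4y_n^{1+2\kappa}\le y_{n+1},
\]
provided that $y$ is small enough, independently of $n$.

It remains to treat $n=0$. Dilate $Q_{K_0}$ to $Q_2$ and apply Lemma~\ref{dual} with $A=v-k$, $B=\bar\pi(v)-\bar\pi(k)$, $h=0$, $\nu=0$ and $\mu=K_0/(2\sqrt H)$. As $r_0=1$, \eqref{gap} yields
\[
\delta_0^2Y_0\le CK_0^{d+2}\big(\sqrt{\eps_0}+e^{-K_0/(8\sqrt H)}\big).
\]
So $Y_0\le y$ if $K_0$ is large and $\eps_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{onestep}}

\step{1}{Regularisation}
Let $I=[1,L^{12}]$. By Assumption~\ref{ass}, $|\pi(a)-\pi(b)|\le C(L,\Lambda)\,\omega(|a-b|)$ on $I$, and
\begin{equation}\label{pigap}
\pi(Lk)-\pi(k)\ge1/\Lambda\qquad\text{for }k\ge1 .
\end{equation}
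Extend $\pi|_I$ by constants, mollify at scale $1/n$ and add the function $s\mapsto s/n$. The resulting smooth functions $\pi_n$ have derivatives bounded above and below, and they converge to $\pi$ uniformly on $I$. There is $H=H(L,\Lambda)$ such that, for large $n$ and $a,b,k,Lk\in I$,
\begin{gather*}
|\pi_n(a)-\pi_n(b)|\le H\omega(|a-b|),\qquad\pi_n(Lk)-\pi_n(k)\ge1/H,\\
|a-b|+|\pi_n(a)-\pi_n(b)|\le H .
\end{gather*}
Let $K_0$ and $\eps_0$ be given by Lemma~\ref{dg}.

Write $\zeta=\partial_tw_1-\Delta w_2$ as in \eqref{small}. Multiply $w_i$ by a smooth cut-off which equals $1$ on $Q_{K/2}$ and vanishes on $\{t<0\}\setminus Q_{3K/4}$, and convolve with $\Psi_{1/n}$. This gives smooth functions $w_i^n$ on $\{t\le0\}$ which converge to $w_i$ uniformly on $Q_{K/2}$. If $\eps$ is a small multiple of $\eps_0$, then $\zeta^n=\partial_tw_1^n-\Delta w_2^n$ is $\eps_0$-small on every translate of $Q_{K_0}$ contained in $\{t<0\}$.

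\step{2}{The barrier}
Fix a smooth function $G_0$ with values in $[L^3,L^9]$, equal to $L^3$ on $Q_{1/16}$ and to $L^9$ on $\{t<0\}\setminus Q_{1/8}$. Put $G(t,x)=G_0(t/K^2,x/K)$. We choose $K\ge16$ so large that $\sup G\le L\inf G$ on each of the translates of $Q_{K_0}$ just mentioned. Let $v=v_n$ solve
\[
\partial_tv-\Delta\pi_n(v)+\frac1H\big(v-G+\pi_n(v)-\pi_n(G)\big)=\zeta^n\qquad\text{on }\{t\le0\},
\]
with $v=L^9$ for $t\le-K^2$. This is a uniformly parabolic Cauchy problem with smooth bounded data. It has a classical solution for which $v$ and $\partial_tv$ are bounded \cite[Chapter V, Theorem 8.1]{LSU}. We claim that
\begin{equation}\label{band}
L^{-2}G\le v\le L^2G .
\end{equation}

Suppose that $v$ takes values in $I$ up to some time, and let $z$ be a point not later than this time. Lemma~\ref{dg} applies on $z+Q_{K_0}$ with $k$ equal to the supremum of $G$ on this cylinder and $k'=Lk$. It gives $v(z)\le L^2G(z)$. Now let $\underline G$ be the infimum of $G$ on the cylinder. Applying the lemma to $-v$, with $\bar\pi=-\pi_n(-\,\cdot)$, $k=-\underline G$ and $k'=-\underline G/L$, we get $v(z)\ge L^{-2}G(z)$. In particular $v$ takes values in $[L,L^{11}]$, which lies in the interior of $I$. Since $\partial_tv$ is bounded, $v$ can never leave $I$, and \eqref{band} follows.

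\step{3}{Comparison}
Let $A=u-v$ and $B=\pi(u)-\pi(v)$. Then $AB\ge0$, and $A,B$ are bounded uniformly in $n$. The functions
\[
e_1=w_1-w_1^n,\qquad e_2=w_2-w_2^n+\pi_n(v)-\pi(v)
\]
tend to $0$ uniformly on $Q_{K/2}$. Subtracting the two equations gives
\[
\partial_t(A-e_1)-\Delta(B-e_2)\le1-g .
\]
The right hand side is non-positive where $u\ge1$. Where $u<1$, the bound $v\ge L$ and \eqref{pigap} give $A_-B_-\ge(L-1)/\Lambda$. Hence $1-g\le\nu A_-B_-$, for some finite $\nu$ which does not depend on $n$. Outside $Q_{K/8}$ we have $v\ge L^7\ge u$, so that $A,B\le0$ there.

Dilate $Q_{K/2}$ to $Q_2$ and apply the last assertion of Lemma~\ref{dual} with $\mu=0$ and $h=0$. It shows that $\int_{Q_{K/8}}A_+B_+\to0$ as $n\to\infty$. On $Q_1$ we have $v\le L^5$, so $A_+B_+\ge(L^6-L^5)/\Lambda$ on $Q_1\cap\{u>L^6\}$. This set therefore has measure zero. \qed

\section{Proof of the main result}\label{s:proof}

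\subsection{Decomposition of the noise}

The following is a local form of the Schauder estimate. The way in which we pass from $\Psi$ to a kernel with vanishing moments is borrowed from \cite{CZ}.

\begin{lem}\label{decomp}
Let $O$ be bounded and open, and let $T_j=2^{-j}T$ for some $T>0$. Suppose that $|\zeta_{T_j}|\le NT_j^{\alpha-2}$ on $O+\overline{Q_T}$ for all $j\ge0$. Then $\zeta=(\partial_t-\Delta)w+w_0$ on $O$, with continuous functions $w,w_0$ on $\R\times\R^d$ such that
\[
\|w\|+T^\beta[w]_\beta\le CNT^\alpha,\qquad\|w_0\|_O\le CNT^{\alpha-2}.
\]
The constant depends only on $d$, $\alpha$ and $\Psi$.
\end{lem}

\begin{proof}
Choose $c_0,c_1,c_2$ with $\sum_ic_i=1$ and $\sum_ic_i2^{-i}=\sum_ic_i4^{-i}=0$, and put $\Phi=\sum_ic_i\Psi_{2^{-i}}$. Then $\Phi$ has integral $1$, and $\Theta=\Phi_{1/2}-\Phi$ annihilates polynomials of parabolic degree at most $2$. Let $Z$ be the convolution of $\Theta$ with the heat kernel. By Taylor's formula, $Z$ and its first derivatives are $O((1+|z|)^{-d-3})$, and hence integrable.

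Let $h_j=\zeta*(\Phi_{T_j}+\Phi_{T_{j+1}})$ on $O+\overline{Q_T}$, and $h_j=0$ elsewhere. Then $|h_j|\le CNT_j^{\alpha-2}$. Since $\Phi_{T_j}*\Phi_{T_j}$ converges to the Dirac mass, telescoping gives
\[
\zeta=\zeta*\Phi_T*\Phi_T+\sum_{j\ge0}\Theta_{T_j}*h_j\qquad\text{on }O .
\]
Take $w_0=\zeta*\Phi_T*\Phi_T$ and $w=\sum_jT_j^2Z_{T_j}*h_j$. The $j$-th term of $w$ is bounded by $CNT_j^\alpha$, and its $\beta$-H\"older semi-norm by $CNT_j^{\alpha-\beta}$. Both bounds are summable.
\end{proof}

We will use this lemma with the following observation. If $w_1,w_2$ are as in the definition of $\eps$-smallness and $w_0$ is continuous with $|w_0|\le\eps$, then
\begin{equation}\label{absorb}
\partial_tw_1-\Delta w_2+w_0\quad\text{is $2K^2\eps$-small on }Q_K .
\end{equation}
Indeed, it suffices to add $\int_0^tw_0(s,x)\,ds$ to $w_1$.

\subsection{Proof of Theorem~\ref{main}}

For $M\ge1$ and $z_0=(t_0,x_0)$, define
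\[
S_{M,z_0}(t,x)=\big(t_0+\tau(M)t,\ x_0+\ell(M)x\big),\qquad\zeta^{M,z_0}=\frac{\zeta\circ S_{M,z_0}}{F(M)} .
\]
Let $K$ and $\eps$ be given by Theorem~\ref{onestep}, and put $M_j=L^jM$. We first prove a version of the theorem in which the noise is measured separately at each height.

\begin{prop}\label{heights}
The conclusion \eqref{concl} holds if \eqref{noise} is replaced by the following condition. For all $j\ge1$ and all $z_0$ with $S_{M_j,z_0}(\overline{Q_{K+1}})\subset P_0$, the distribution $\zeta^{M_j,z_0}$ is $\eps$-small on $Q_K$.
\end{prop}

\begin{proof}
By symmetry it is enough to bound $u$ from above. Write $\tau_j=\tau(M_j)$ and $\ell_j=\ell(M_j)$.

\step{1}{Rescaling}
Let $j$ and $z_0$ be as in the statement, and let $S=S_{M_j,z_0}$. Put
\[
\tilde u=\frac{u\circ S}{M_j},\qquad\tilde\pi(s)=\frac{\pi(M_js)}{\pi(M_j)},\qquad g=\frac{f(\cdot,u)\circ S}{F(M_j)} .
\]
Since $M_j/\tau_j=\pi(M_j)/\ell_j^2=F(M_j)$, we have
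\[
\partial_t\tilde u-\Delta\tilde\pi(\tilde u)=-g+\zeta^{M_j,z_0}.
\]
The function $\tilde\pi$ satisfies Assumption~\ref{ass} with unchanged constants, and $\tilde\pi(1)=1$. By \eqref{damp}, $g\ge1$ on $\{\tilde u\ge1\}$. Theorem~\ref{onestep} therefore gives the implication
\begin{equation}\label{impl}
u\le L^6M_{j+1}\ \text{ on }S(Q_K)\quad\Longrightarrow\quad u\le L^6M_j\ \text{ on }S(Q_1).
\end{equation}

\step{2}{Summing the scales}
For $M_{j-1}\le s\le M_j$ we have $F(s)\le F(M_j)$ and $\pi(s)\ge\pi(M_j)/C$. Hence
\begin{equation}\label{sums}
\sum_{j\ge1}\tau_j\le C\cT(M),\qquad\sum_{j\ge1}\ell_j\le C\cX(M).
\end{equation}
We may assume that both sums are finite, since otherwise the set in \eqref{concl} is empty.

\step{3}{Iteration}
Fix $\delta>0$, and let $O_j$ be the set of $(t,x)$ with
\[
\delta+(K+1)^2\sum_{i\ge j}\tau_i<t<1-\delta,\qquad1-\max_i|x_i|>\delta+(K+1)\sum_{i\ge j}\ell_i .
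\]
All these sets lie in one compact subset of $P_0$, so $u\le L^6M_j$ on $O_j$ for large $j$. If $z_0\in O_j$, then $S_{M_j,z_0}(\overline{Q_{K+1}})\subset O_{j+1}$. Moreover, countably many of the sets $S_{M_j,z_0}(Q_1)$ with $z_0\in O_j$ cover $O_j$. By \eqref{impl}, the bound for $j+1$ thus implies the bound for $j$. We arrive at $u\le L^7M$ on $O_1$. Now let $\delta\to0$ and use \eqref{sums}.
\end{proof}

It remains to deduce the condition of Proposition~\ref{heights} from \eqref{noise}. Fix $j$ and $z_0$ as there, and let
\[
T=\min\{\sqrt{\tau_j},\ell_j\},\qquad N=[\zeta]_{\alpha-2,P_0},\qquad\rho=\frac{NT^{\alpha-2}}{F(M_j)}=\frac N{\cN(M_j)}\le\frac N{\cN(M)} .
\]
With $S=S_{M_j,z_0}$ and $O=S(Q_K)$, we have $T\le1$ and $O+\overline{Q_T}\subset P_0$. Lemma~\ref{decomp} gives
\[
\zeta^{M_j,z_0}=\partial_tw_1-\Delta w_2+\frac{w_0\circ S}{F(M_j)},\qquad w_1=\frac{w\circ S}{M_j},\quad w_2=\frac{w\circ S}{\pi(M_j)} .
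\]
The last term of this sum is bounded by $C\rho$. The supremum of $w_1$ is at most $C\rho T^2/\tau_j$, and its $\frac\beta2$-H\"older constant in time is at most $C\rho(T/\sqrt{\tau_j})^{2-\beta}$. The supremum of $w_2$ is at most $C\rho T^2/\ell_j^2$, and its $\beta$-H\"older constant in space is at most $C\rho(T/\ell_j)^{2-\beta}$. By the choice of $T$, all four are at most $C\rho$. By \eqref{absorb}, $\zeta^{M_j,z_0}$ is $CK^2\rho$-small on $Q_K$. It is therefore $\eps$-small if the constant in \eqref{noise} is large enough. This proves Theorem~\ref{main}. \qed

\section{Multiplicative noise}\label{s:noise}

Let $W$ be a Wiener process whose spatial covariance is given by convolution with a signed measure $\mathcal K$. Assume that for some $0\le\lambda<2$,
\begin{equation}\label{cov}
|\mathcal K|(\{|x|\le r\})\le C_0r^{d-\lambda}\qquad\text{for all }r>0 .
\end{equation}
This covers the kernels $|x|^{-\lambda}$ with $\lambda<\min\{2,d\}$, and space-time white noise when $d=\lambda=1$. Let $\sigma(t,x)$ be progressively measurable with $|\sigma|\le1$. Let $\zeta$ be a random distribution with $\zeta(\varphi)=\int_0^\infty\!\int\varphi\,\sigma\,dW$, as in \cite[Section 6]{MW}. The tails of solutions are governed by
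\[
\Gamma(M)=F(M)^2\,\tau(M)\,\ell(M)^\lambda=M\,\pi(M)^{\frac\lambda2}F(M)^{1-\frac\lambda2}.
\]

\begin{thm}\label{tails}
Let $\pi$ be as in Theorem~\ref{main}, let \eqref{damp} hold for large $M$, and assume $\cT(1)+\cX(1)<\infty$. There is $C=C(d,\lambda,C_0,L,\Lambda,\omega)$ such that the following statements hold for each $0<R<\frac12$ and all sufficiently large $M$.
\begin{enumerate}
\item Outside an event of probability at most $e^{-\Gamma(M)/C}$, every solution on $P_0$ satisfies $\|u\|_{P_R}\le L^7M$.
\item Suppose also that $f$ is monotone, $\sigma=1$, $\mathcal K\ge0$ and $\mathcal K(\{|x|\le r\})\ge r^{d-\lambda}/C_0$ for $r\le1$. Then on an event of probability at least $e^{-C\Gamma(M)}$, every solution on $P_0$ satisfies $\|u\|_{P_R}>M$.
\end{enumerate}
\end{thm}

In example (1) of Corollary~\ref{ex}, $\Gamma(M)$ is a multiple of $M^{m+1-\lambda(m-p)/2}$. For $p=1$ the exponent is the limit as $\alpha\uparrow1-\lambda/2$ of the exponents $2+(m-1)\alpha$ obtained in \cite{MW}. For $\pi(u)=u$, $f=\sinh$ and white noise, letting $L\downarrow1$ gives
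\[
\log\big(-\log\mathbb P(\|u\|_{P_R}>M)\big)\sim M/2 .
\]

\begin{proof}
By \eqref{sums}, $\tau=\tau(M)$ and $\ell=\ell(M)$ tend to $0$ as $M\to\infty$. We may assume that they are at most $1$.

(1) Suppose that $\varphi$ is supported in a cylinder of duration $\theta$ and radius $r$, and is bounded by $C\theta^{-1}r^{-d}$. By \eqref{cov}, the martingale defining $\zeta(\varphi)$ has quadratic variation at most $C\theta^{-1}r^{-\lambda}$. Let $\xi=\zeta^{M,0}$. Taking $\theta=\tau T^2$ and $r=\ell T$, we find for every $z$ and every $q\ge2$ that
\[
\mathbb E|\xi_T(z)|^q\le\big(Cq\,\Gamma(M)^{-1}T^{-2-\lambda}\big)^{q/2}.
\]
The same bound holds for $T\nabla\xi_T$ and $T^2\partial_t\xi_T$. For $T\le1$, cover $\tilde P=S_{M,0}^{-1}(P_0)$ by $C\tau^{-1}\ell^{-d}T^{-d-2}$ parabolic boxes of size $T$. Sobolev's inequality on each box gives, for $q\ge d+2$,
\[
\mathbb E\|\xi_T\|_{\tilde P}^q\le\tau^{-1}\ell^{-d}T^{-d-2}\big(Cq\,\Gamma(M)^{-1}T^{-2-\lambda}\big)^{q/2}.
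\]
Fix $\alpha=(2-\lambda)/4$, and let $N_M$ be the sum of $T^{2-\alpha}\|\xi_T\|_{\tilde P}$ over $T=1,\frac12,\frac14,\dots$. For $q\ge2(d+2)/\alpha$, Minkowski's inequality yields
\[
\mathbb EN_M^q\le\tau^{-1}\ell^{-d}\big(Cq/\Gamma(M)\big)^{q/2}.
\]
By Lemma~\ref{decomp} with $T=1$ and by \eqref{absorb}, there is a constant $\eps'>0$ such that the condition of Proposition~\ref{heights} holds whenever $N_{M_j}\le\eps'$ for all $j\ge1$. Markov's inequality, with $q$ a small multiple of $\Gamma(M)$, gives
\[
\mathbb P(N_M>\eps')\le\tau^{-1}\ell^{-d}e^{-\Gamma(M)/C}.
\]
The prefactor is at most a constant times $F(M)^{1+d/2}$, so its logarithm is $o(\Gamma(M))$. Since $\Gamma(M_j)\ge L^j\Gamma(M)$, we can sum these bounds over the heights $M_j$. For large $M$ the set in \eqref{concl} contains $P_R$, and (1) follows.

(2) Let $\varphi\ge0$ be a fixed bump function, rescaled to a cylinder in $P_R$ of duration $\tau$ and radius $\ell$, and normalised to have integral $1$. If $\|u\|_{P_R}\le M$, then testing \eqref{eq} with $\varphi$ gives
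\[
|\zeta(\varphi)|\le C\big(M/\tau+\pi(M)/\ell^2+f(M)\big)=3Cf(M).
\]
But $\zeta(\varphi)$ is a centred Gaussian variable with variance at least $\tau^{-1}\ell^{-\lambda}/C=f(M)^2/(C\Gamma(M))$. It violates this bound with probability at least $e^{-C'\Gamma(M)}$.
\end{proof}

\section{Optimality}\label{s:opt}

We first show that the three quantities $\cT$, $\cX$ and $\cN$ in Theorem~\ref{main} are the correct ones.

\begin{thm}\label{opt}
Let $\pi$ satisfy Assumption~\ref{ass}, let $f$ be monotone and let $M\ge1$. There is $C=C(d,L,\Lambda)$ such that each of the following is achieved by some solution on $P_0$.
\begin{enumerate}
\item $\zeta=0$ and $u\ge M$ on $\{t\le t_0\}$, for any given $0<t_0<\min\{1,\cT(M)\}$.
\item $\zeta=0$ and $u\ge M$ on $\{x_1\ge1-r\}$, for any given $0<r<\min\{1,\cX(LM)/C\}$.
\item $[\zeta]_{\alpha-2,P_0}\le C\cN(M)$ and $\|u\|_{P_{1/4}}\ge M$.
\end{enumerate}
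\end{thm}

In particular, for monotone $f$ and $\pi$ as in Theorem~\ref{main}, interior bounds independent of the boundary values hold if and only if $\cT(1)+\cX(1)<\infty$. In Corollary~\ref{ex}, the restriction $m>\overline p$, the exponents in (1) and the coefficients $2$ and $2/\alpha$ in (2) are sharp.

\begin{proof}
For (1), solve $\dot u=-f(u)$ with $u(t_0)=M$. For the other two parts, let $b$ be an odd right inverse of $\pi$ with $b(\pi(M))=M$. It is necessarily increasing.

(2) Put $E(\theta)=\int_0^\theta f(b(s))\,ds$. Let $\theta(x_1)$ solve $\theta'=\sqrt{2E(\theta)}$ with $\theta(1-r)=\pi(M)$, continued by $0$ to the left if it reaches $0$. Then $\theta''=f(b(\theta))$ in the sense of distributions, so $u=b(\theta(x_1))$ solves \eqref{eq} with $\zeta=0$. For $\theta<\pi(M_j)$ we have $E(\theta)\le\pi(M_j)f(M_j)$. The solution therefore exists to the right of $1-r$ over a length
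\[
\int_{\pi(M)}^\infty\frac{d\theta}{\sqrt{2E(\theta)}}\ge\sum_{j\ge1}\frac{\pi(M_j)-\pi(M_{j-1})}{\sqrt{2\pi(M_j)f(M_j)}}\ge\frac1{C'}\sum_{j\ge1}\ell(M_j)\ge\frac{\cX(LM)}C>r .
\]

(3) Fix a smooth $e\colon\R\to[-1,1]$ with $e=1$ near $0$ and $e(\cdot+1)=-e$. Write $\tau=\tau(M)$ and $\ell=\ell(M)$. If $M\le\pi(M)$, take $u=Me((t-\frac12)/\tau)$. Otherwise take $u=b\big(\pi(M)e(x_1/\ell)\big)$. Define $\zeta$ by \eqref{eq}. Then $\zeta$ equals $f(M)h((t-\frac12)/\tau)$ or $f(M)h(x_1/\ell)$ respectively, where $|h|\le C$ and $h(\cdot+1)=-h$. Such an $h$ has bounded first and second primitives. Integration by parts gives
\[
|\zeta_T|\le Cf(M)\min\{1,s^2/T^2\},\qquad s=\min\{\sqrt\tau,\ell\}.
\]
Hence $[\zeta]_{\alpha-2,P_0}\le Cf(M)s^{2-\alpha}=C\cN(M)$.
\end{proof}

Finally, condition \eqref{dini} is necessary. When it fails, the graph of $\pi$ may be a staircase, which the noise can climb at almost no cost. It crosses the steep parts in very short times and the flat parts on very thin sets.

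\begin{thm}\label{stairs}
Let $\alpha\in(0,2)$, and let $\omega$ be a modulus for which \eqref{dini} fails. There is a function $\pi$ which satisfies Assumption~\ref{ass} with this modulus, has $u\le\pi(u)\le u+1$ for $u\ge0$, and has the following property. For $f(u)=u|u|^{m-1}$ with any $m>1$, there are smooth solutions $u_n$ of \eqref{eq} with smooth forcings $\zeta^n$ such that
\[
\sup_n\,[\zeta^n]_{\alpha-2,P_0}<\infty,\qquad\|u_n\|_{P_{1/4}}\to\infty .
\]
\end{thm}

\begin{proof}
Let $q=(d+2)/(2-\alpha)$, and let $\|\cdot\|_q$ be the norm of $L^q(P_0+Q_1)$. By H\"older's inequality, $[\zeta]_{\alpha-2,P_0}\le C\|\zeta\|_q$. For $i,j\ge0$ put
\[
\rho_i=2^{-(2q+1)^i},\qquad s_j=\rho_{4j+1},\qquad b_j=\omega(s_j)\in[s_j,1],\qquad k_j=\sum_{i<j}b_i .
\]
The integral of $\omega(s)/(s\log(1/s))$ over $(s_{j+1},s_j)$ is at most $4b_j\log(2q+1)$. Since \eqref{dini} fails, $k_j\to\infty$.

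Let $\pi$ be the odd function which rises linearly from $k_j$ to $k_{j+1}$ on $[k_j,k_j+s_j]$, and which is constant on $[k_j+s_j,k_{j+1}]$. Then $u\le\pi(u)\le u+1$ for $u\ge0$, so $\pi(4u)\ge2\pi(u)$ for $u\ge1$. Within $[k_j,k_{j+1}]$, the increment of $\pi$ over a distance $a$ is at most $b_j\min\{1,a/s_j\}\le\omega(a)$. Using $\pi(k_j)=k_j$ and $\pi(u)\ge u$, we get $\pi(u+a)-\pi(u)\le a+\omega(a)$ for all $u,a\ge0$. By concavity, for $u\ge1$ and $s\le1$,
\[
\pi((1+s)u)-\pi(u)\le su+\omega(su)\le2\omega(s)\pi(u).
\]
So Assumption~\ref{ass} holds with $L=4$ and $\Lambda=2$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define
\[
\varphi_j=\chi\Big(\frac{t-1/2}{\rho_{4j+1}}\Big)\chi\Big(\frac{x_1}{\rho_{4j}}\Big),\qquad
\psi_j=\chi\Big(\frac{t-1/2}{\rho_{4j+2}}\Big)\chi\Big(\frac{x_1}{\rho_{4j+3}}\Big).
\]
Each function in the list $\varphi_0,\psi_0,\varphi_1,\psi_1,\dots$ equals $1$ on the support of the next. Therefore
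\[
u_n=\sum_{j<n}\big(s_j\varphi_j+(b_j-s_j)\psi_j\big)\qquad\text{satisfies}\qquad\pi(u_n)=\sum_{j<n}b_j\varphi_j ,
\]
and $u_n(\frac12,0)=k_n\to\infty$. We may choose $\chi$ so that all its positive powers are smooth, and then $\zeta^n=\partial_tu_n-\Delta\pi(u_n)+u_n^m$ is smooth. We have
\begin{align*}
\|s_j\partial_t\varphi_j\|_q+\|\Delta\varphi_j\|_q&\le C\rho_{4j}^{-2}\rho_{4j+1}^{1/q}=C\rho_{4j}^{1/q},\\
\|\partial_t\psi_j\|_q&\le C\rho_{4j+2}^{-1}\rho_{4j+3}^{1/q}\le C\rho_{4j+2},
\end{align*}
and $\|u_n\|_{qm}\le C\sum_js_j^{1/(qm)}$. All these series converge, so $\|\zeta^n\|_q$ is bounded.
\end{proof}

\appendix
\section{Proof of Corollary~\ref{exist}}\label{app}

Let $\zeta^n$ be the product of $\zeta_{1/n}$ with a smooth compactly supported function equal to $1$ on $\{|z|\le n\}$. Equation \eqref{eq} with forcing $\zeta^n$ has a bounded solution $u_n$. To see this, replace $\pi$ and $f$ by smooth, odd, strictly increasing approximations, and solve with $u=0$ in the distant past. The maximum principle bounds these solutions by $\int\|\zeta^n(t,\cdot)\|\,dt$, and they converge along a subsequence by the argument below, with $e_n=0$.

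By Theorem~\ref{main} on translates of $P_0$, the sequence $u_n$ is locally bounded. Along a subsequence, $u_n\rightharpoonup u$ and $\pi(u_n)\rightharpoonup\theta$ weakly in $L^2_{\rm loc}$, and $f(u_n)$ converges weakly as well. It suffices to show that $u_n\to u$ locally in measure. We use a standard compensated compactness argument.

Fix $\chi\in C_c^\infty$. By Lemma~\ref{decomp}, near the support of $\chi$ the difference $\zeta^n-\zeta$ equals $(\partial_t-\Delta)e_n$ plus a uniformly bounded function, where $e_n\to0$ uniformly. Put $a_n=\chi(u_n-u-e_n)$ and $b_n=\chi(\pi(u_n)-\theta-e_n)$. Then
\[
\partial_ta_n-\Delta b_n=h_n+\nabla\cdot h_n',
\]
with $h_n$ and $h_n'$ bounded in $L^2$. Take the Fourier transform, with variables $(\xi_0,\xi)$. Multiply by $\overline{\hat a_n}$ and take the real part, then multiply by $\overline{\hat b_n}$ and take the imaginary part. This gives
\[
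(|\xi_0|+|\xi|^2)\,\big|\operatorname{Re}\big(\hat a_n\overline{\hat b_n}\big)\big|\le\big(|\hat a_n|+|\hat b_n|\big)\big(|\hat h_n|+|\xi||\hat h_n'|\big).
\]
So high frequencies contribute uniformly little to $\int a_nb_n$. Bounded frequencies contribute $o(1)$, because $a_n$ and $b_n$ have fixed compact support and converge weakly to $0$. Thus $\int a_nb_n\to0$, and hence
\[
\int\chi^2(u_n-u)\big(\pi(u_n)-\pi(u)\big)\to0 .
\]
Since $\pi$ is strictly increasing, $u_n\to u$ locally in measure. \qed

\end{document}
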